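# A short proof of the Ozsváth–Szabó non-vanishing theorem for symplectic four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Heegaard Floer analogue of Taubes' theorems on symplectic four-manifolds with $b^+>1$, with integer coefficients and no restriction on $H_1$. It does not use the computation for the K3 surface, the adjunction relation, twisted coefficients, or generators of the mapping class group. The only Floer groups taken as known are those of $S^3$ and lens spaces.

## 1. Introduction

Let $\Phi_{X,\mathfrak s}$ be the Ozsváth–Szabó invariant [OS3] of a closed four-manifold $X$ with $b^+(X)>1$. Call a Spin$^c$ structure $\mathfrak s$ *basic* if $\Phi_{X,\mathfrak s}\not\equiv0$. We reprove the main theorem of [OS].

**Theorem A** ([OS, Theorem 1.1]). *Let $(X,\omega)$ be a closed symplectic four-manifold with $b^+(X)>1$ and canonical Spin$^c$ structure $k$. Then $\Phi_{X,k}=\pm1$. Every basic $\mathfrak s$ satisfies*
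$$c_1(k)\cdot[\omega]\le c_1(\mathfrak s)\cdot[\omega],$$
*with equality if and only if $\mathfrak s=k$.*

We also obtain its counterpart for Lefschetz fibrations.

**Theorem B** ([OS, Theorem 5.1]). *Let $X\to S^2$ be a relatively minimal Lefschetz fibration with $b^+(X)>1$, fibre $\Sigma$ of genus $g\ge2$, and canonical Spin$^c$ structure $k$. Then $\Phi_{X,k}=\pm1$. Every basic $\mathfrak s$ satisfies $\langle c_1(\mathfrak s),\Sigma\rangle\ge2-2g$, with equality if and only if $\mathfrak s=k$.*

### Previous work

Taubes proved Theorem A for the Seiberg–Witten invariants [T1, T2]. To my knowledge, the equality of those invariants with $\Phi$ remains a conjecture, and the proof in [OS] is the only complete proof for $\Phi$. Jabuka and Mark [JM] later gave general gluing formulas along $\Sigma\times S^1$, using twisted and Novikov coefficients.

For Donaldson invariants, Donaldson [D1] observed that the inequality follows from the existence of symplectic surfaces, and Sivek [Si] proved that it is sharp.

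### What is new

The theorems are known; the contribution is the proof. Like [OS], it starts from Donaldson's pencils and the fact that Lefschetz handles induce isomorphisms on extremal Floer groups. The other steps are replaced as follows.

| Step | In [OS] | Here |
|---|---|---|
| Relative invariant of $\Sigma\times D^2$ | Computation of $\Phi$ for K3, from the graded Floer groups of surgeries on the Borromean rings (§4, Lemma 5.6) | One exact triangle for a torus knot (Lemma 2) |
| Gluing along $\Sigma\times S^1$ | A spectral sequence from twisted $HF^\infty$, and a new kind of cut (Lemma 2.3, Proposition 2.4) | The basic exact sequence and an ordinary cut (Proposition 4) |
| Identifying the Spin$^c$ structure | The adjunction relation, a special generating set for the mapping class group, Hurwitz moves, and a case analysis (§3, Theorem 2.2, Lemmas 5.7 and 5.8) | Linear algebra and one fibre sum (§§5–6) |
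| Choice of pencil | A refinement of Donaldson's theorem giving relative minimality | No refinement is needed |

There are three main observations.

1. The $0$-trace of the torus knot $T(2,2g+1)$ is a Lefschetz fibration, and its cobordism map occurs in an exact triangle with $S^3$ and a lens space. This one map supplies all the non-vanishing.
2. The variable $U$ kills the extremal group $HF^+$ of $\Sigma\times S^1$, which makes the gluing formula formal.
3. It is enough to identify the Spin$^c$ structure in real cohomology, provided this is done for all closed fibrations at once.

Several ideas are borrowed, and each is proved here in full. Lemma 1 is [OS, Lemma 5.4]. The use of torus knots to find the extremal *group*, though not the map, comes from [OS, OS4]. Enlarging a fibration to kill $H_1$ also appears in [OS]. The inequality in Lemma 5 is Donaldson's argument. Lemma 6 adapts a gauge-theoretic argument of Sivek [Si, §3], who credits Finashin.

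We use one input that [OS] does not, namely the elementary Thurston–Gompf construction of symplectic forms. We also use Donaldson's theorem for Theorem B, whereas [OS] needs it only for Theorem A.

## 2. Conventions and quoted results

Manifolds are compact, connected and oriented. On a closed four-manifold we identify $H_2$ with $H^2$. A four-manifold with boundary $Y$ is regarded, after removing a ball, as a cobordism $S^3\to Y$ or $-Y\to S^3$. Restrictions of Spin$^c$ structures are omitted from subscripts.

As in [OS], we work over $\mathbb Z$ in the framework of [OS3], where cobordism maps and $\Phi$ are defined up to sign. The proof also works over $\mathbb F_2$.

### Heegaard Floer theory

**(H1) Groups** [OS1, OS2]. There is an exact triangle of $\mathbb Z[U]$-modules
$$HF^-(Y,\mathfrak t)\xrightarrow{\iota}HF^\infty(Y,\mathfrak t)\xrightarrow{\rho}HF^+(Y,\mathfrak t)\xrightarrow{\delta}HF^-(Y,\mathfrak t).$$
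The module $HF^-$ is finitely generated, and $\iota$ is the localization map inverting $U$. Thus $\operatorname{im}\delta$ consists of the elements killed by a power of $U$. Every element of $HF^+$ is killed by a power of $U$.

If $Y$ is $S^3$ or a lens space, then $HF^+(Y,\mathfrak t)\cong\mathcal T:=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$. Let $\Theta^+$ generate $\ker U\subset HF^+(S^3)$, and let $\Theta^-$ generate $HF^-(S^3)\cong\mathbb Z[U]$.

**(H2) Cobordisms** [OS3, Theorem 1.1, §3, Lemma 8.2]. A Spin$^c$ cobordism induces maps $F^\circ_{W,\mathfrak s}$ commuting with $U,\iota,\rho,\delta$. If $b^+(W)>0$, then $F^\infty_{W,\mathfrak s}=0$. The composition law is
$$F^\circ_{W_2,\mathfrak s_2}F^\circ_{W_1,\mathfrak s_1}=\sum_{\mathfrak s|W_i=\mathfrak s_i}\pm F^\circ_{W_1\cup W_2,\mathfrak s}.$$
Applied to a given element, the sum is finite in $HF^+$, and finite modulo any $U^n$ in $HF^-$. For $HF^-$ we need the law only modulo $U^n$.

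**(H3) Duality** [OS3, §§3 and 5]. There is a pairing $HF^+(-Y,\mathfrak t)\otimes HF^-(Y,\mathfrak t)\to\mathbb Z$ with $\langle Uy,e\rangle=\langle y,Ue\rangle$ and $\langle\Theta^+,\Theta^-\rangle=\pm1$. If $\partial W=Y$, then
$$\langle F^+_{W,\mathfrak s}(y),\Theta^-\rangle=\pm\langle y,F^-_{W,\mathfrak s}(\Theta^-)\rangle.$$

**(H4) The closed invariant** [OS3, §§8–9, Theorem 1.4]. The invariant $\Phi_{X,\mathfrak s}$ is a functional on $\mathbb Z[U]\otimes\Lambda^*(H_1(X)/\mathrm{Tors})$, supported in degree
$$d(\mathfrak s)=\tfrac14\big(c_1(\mathfrak s)^2-2\chi(X)-3\sigma(X)\big).$$
So basic structures have $d\ge0$. When $d(\mathfrak s)=0$, we identify $\Phi_{X,\mathfrak s}$ with the integer $\Phi_{X,\mathfrak s}(1)$.

A cut $X=X_1\cup_NX_2$ is *admissible* if both $b^+(X_i)$ are positive and the Mayer–Vietoris map $H^1(N)\to H^2(X)$ vanishes. For any admissible cut, and any $z$ with $\delta z=F^-_{X_1,\mathfrak s}(\Theta^-)$, the integer $\Phi_{X,\mathfrak s}(1)$ is the coefficient of $\Theta^+$ in $F^+_{X_2,\mathfrak s}(z)$. The choice of $z$ does not matter, since $F^+_{X_2,\mathfrak s}$ vanishes on $\ker\delta$ by (H2).

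Let $\widehat X$ be a blow-up of $X$ with exceptional sphere $E$. If $\widehat{\mathfrak s}$ agrees with $\mathfrak s$ off $E$ and $\langle c_1(\widehat{\mathfrak s}),E\rangle=1$, then $\Phi_{\widehat X,\widehat{\mathfrak s}}=\pm\Phi_{X,\mathfrak s}$.

**(H5) Adjunction inequalities** [OS2, Theorem 7.1; OS3, Theorem 1.5]. Let $S$ be a closed embedded surface of positive genus.

- If $S\subset Y$ and $HF^+(Y,\mathfrak t)\ne0$, then $|\langle c_1(\mathfrak t),S\rangle|\le2g(S)-2$.
- If $S\subset X$ is homologically nontrivial, $S^2\ge0$, and $\mathfrak s$ is basic, then $|\langle c_1(\mathfrak s),S\rangle|+S^2\le2g(S)-2$.

**(H6) The surgery triangle** [OS2, Theorem 9.12; OS4, §3]. For a knot in $Y$ with framing $h$, there is an exact triangle
$$HF^+(Y)\to HF^+(Y_h)\to HF^+(Y_{h+1})\to HF^+(Y).$$
It splits according to the restriction of Spin$^c$ structures to the knot complement. The first map is a signed sum, over Spin$^c$ structures, of the maps of the $2$-handle cobordism.

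**(H7) Integer surgeries.** Let $L\subset S^3$ be a knot, and let $M$ be its $0$-trace, that is, $B^4$ with a $0$-framed $2$-handle attached along $L$. Label Spin$^c$ structures on $M$ and $\partial M$ by $j\in\mathbb Z$, where $c_1$ takes the value $2j$ on a capped Seifert surface.

For $p>0$ and $i\in\mathbb Z$, there is a Spin$^c$ structure $\mathfrak t$ and a $U$-equivariant exact triangle
$$HF^+(S^3)\to HF^+(-S^3_p(L),\mathfrak t)\to\bigoplus_{j\equiv i\ (\mathrm{mod}\ p)}HF^+(-\partial M,j)\xrightarrow{\ \sum\pm F^+_{M,j}\ }HF^+(S^3).$$
This is the triangle for $(-p)$-surgery on the mirror of $L$. See [OS2, Theorem 9.19 and the remark following it], or [OS5, Theorem 3.1 and its proof] with $n=-p$ and $m=p$.

For $j\neq0$, the group $HF^+(-\partial M,j)$ is finitely generated over $\mathbb Z$. Its $\mathbb Z/2$-grading is preserved by $U$. Its Euler characteristic is $\pm\sum_{l\ge1}l\,a_{|j|+l}$, where the $a_l$ are the coefficients of the symmetrized Alexander polynomial of $L$ [OS2, Corollary 1.3 and §5].

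### Lefschetz fibrations and symplectic forms

Unless stated otherwise, a Lefschetz fibration $\pi$ has closed fibre $\Sigma$ of genus $g\ge2$. Each fibre contains at most one critical point. The fibration is *relatively minimal* if no vanishing cycle bounds a disc in $\Sigma$. See [GS, Chapter 8] for background.

The total space has an almost complex structure $J$ for which the oriented fibres are holomorphic. It defines the canonical Spin$^c$ structure $k$. Off the critical points, $k$ is the structure given by the oriented plane field $\ker d\pi$. This characterizes $k$, since deleting finitely many points does not change $H^2$.

For the Spin$^c$ structure $k$ of any almost complex structure on a closed four-manifold, write $K=-c_1(k)$. Then $d(k)=0$, and for $a\in H^2(X;\mathbb Z)$,
$$c_1(k+a)=-K+2a,\qquad d(k+a)=a^2-K\cdot a. \tag{1}$$

**(S1) Donaldson** [D1, D2]. If $\omega$ is symplectic and $[\omega]$ is integral, then for large $m$ there is a Lefschetz pencil on $X$ with connected symplectic fibres in the real class $m[\omega]$.

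**(S2) Thurston–Gompf** [G, Theorem 2.7(b)]. Let $X\to S^2$ be a Lefschetz fibration, with $J$ as above. Suppose $\eta\in H^2(X;\mathbb R)$ is positive on every irreducible component of every fibre. Then for small $t>0$, the class $[\Sigma]+t\eta$ contains a symplectic form taming $J$.

## 3. Fibrations over the disc

In this section all fibrations are relatively minimal. On a manifold containing the fibre $\Sigma$, call a Spin$^c$ structure *extremal* if $\langle c_1,\Sigma\rangle=2-2g$. Put
$$HF^+(Y|\Sigma)=\bigoplus_{\mathfrak t\text{ extremal}}HF^+(Y,\mathfrak t).$$
A *total map* of a cobordism $W$ is a sum $\sum\pm F^+_{W,\mathfrak s}$ over all extremal $\mathfrak s$, for some choice of signs. By (H2), when fibrations are glued, a composite of total maps is a total map.

**Lemma 1.** *Let $A:Y\to Y'$ be a Lefschetz fibration over an annulus. Some total map of $A$ is an isomorphism $HF^+(Y|\Sigma)\to HF^+(Y'|\Sigma)$.*

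*Proof.* It suffices to treat one critical point. Whichever end of the annulus is incoming, $A$ consists of a $2$-handle attached along the vanishing cycle $c$ with framing $\lambda-1$, where $\lambda$ is the fibre framing.

Apply (H6) to $Y$, $Y'=Y_{\lambda-1}$ and $Y_\lambda$. A fibre $\Sigma$ disjoint from $c$ lies in all three manifolds, so the extremal summands form an exact triangle.

In $Y_\lambda$, the surface $\Sigma$ compresses along a parallel copy of $c$. The result is either one surface of genus $g-1\geq 1$, or two surfaces whose genera are positive and sum to $g$. By (H5), $|\langle c_1(\mathfrak t),\Sigma\rangle|\le2g-4$ whenever $HF^+(Y_\lambda,\mathfrak t)\ne0$. Hence $HF^+(Y_\lambda|\Sigma)=0$. ∎

Let $L$ be the right-handed torus knot $T(2,2g+1)$, and let $M$ be its $0$-trace. A Morsification of $z^2+w^{2g+1}$ makes $B^4$ a Lefschetz fibration over the disc. Its fibre is the genus $g$ Seifert surface of $L$, and its vanishing cycles form the standard chain $c_1,\dots,c_{2g}$ (see, for example, [AO]). Capping every fibre with a disc attaches a $0$-framed $2$-handle along $L$. So $M$ is a relatively minimal Lefschetz fibration over the disc with closed fibre of genus $g$. It has exactly one extremal structure, labelled $1-g$.

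**Lemma 2.** *The map $F^+_{M,1-g}$ carries $HF^+(-\partial M|\Sigma)$ isomorphically onto $\mathbb Z\Theta^+$.*

*Proof.* Put $H=HF^+(-\partial M,1-g)$. The Alexander polynomial of $L$ has top coefficient $a_g=1$. By (H7), $H$ is finitely generated over $\mathbb Z$ and $\chi(H)=\pm1$.

Surgery on $L$ with coefficient $p=4g+1$ gives a lens space [Mo]. In the triangle (H7) with $i=1-g$, all summands with $j\ne1-g$ vanish by (H5). The triangle therefore reads
$$\mathcal T\xrightarrow{\ f\ }\mathcal T\longrightarrow H\xrightarrow{F^+_{M,1-g}}\mathcal T\xrightarrow{\ f\ }\mathcal T.$$
The cokernel of $f$ embeds in $H$, so $U$ is nilpotent on it. It is a quotient of $\mathcal T$, so $U$ is also surjective on it. Thus it is zero, and $F^+_{M,1-g}$ identifies $H$ with $\ker f$.

Like every $\mathbb Z[U]$-endomorphism of $\mathcal T$, the nonzero map $f$ is multiplication by a power series in $U$. Let $U^m$ be the lowest power occurring. Since $\mathcal T$ has no $\mathbb Z$-torsion,
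$$H\cong\ker f=\ker U^m\cong\mathbb Z[U]/U^m.$$
This module is indecomposable, so $H$ lies in a single $\mathbb Z/2$-grading. Hence $m=|\chi(H)|=1$, and $\ker f=\mathbb Z\Theta^+$. ∎

**Proposition 3.** *For every Lefschetz fibration $W$ over a disc, some total map carries $HF^+(-\partial W|\Sigma)$ isomorphically onto $\mathbb Z\Theta^+$.*

*Proof.* The cobordism $W:-\partial W\to S^3$ is a fibration over an annulus followed by $D=\Sigma\times D^2$. Each of $D$ and $M$ has a unique extremal structure, and so a unique total map up to sign. Taking $W=M$, Lemmas 1 and 2 give the proposition for $D$. Lemma 1 then gives it for every $W$. ∎

Thus $HF^+(-\partial W|\Sigma)$ is infinite cyclic and is killed by $U$. Let $x$ be a generator. For each extremal $\mathfrak r$ on $W$, define an integer $\phi_W(\mathfrak r)$, up to sign, by
$$F^+_{W,\mathfrak r}(x)=\phi_W(\mathfrak r)\,\Theta^+.$$
Proposition 3 says that
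$$\sum_{\mathfrak r\text{ extremal}}\pm\,\phi_W(\mathfrak r)=1. \tag{2}$$
If $V\supset W$ is a fibration over a larger disc, then
$$\phi_W(\mathfrak r)\ne0\quad\Longrightarrow\quad\phi_V(\mathfrak v)\ne0\ \text{ for some extension }\mathfrak v\text{ of }\mathfrak r. \tag{3}$$
Indeed, precompose $F^+_{W,\mathfrak r}$ with the isomorphism that Lemma 1 gives for $V\setminus\operatorname{int}W$. The result is nonzero, and by (H2) it equals $\sum_{\mathfrak v|W=\mathfrak r}\pm F^+_{V,\mathfrak v}$.

## 4. Closing up

**Proposition 4.** *Let $X\to S^2$ be a relatively minimal Lefschetz fibration with $b^+(X)>1$. Write $X=D\cup_YW$, where $D=\Sigma\times D^2$ is a neighbourhood of a regular fibre. Let $\mathfrak r$ be an extremal structure on $W$.*

*At most one extension $\mathfrak s$ of $\mathfrak r$ to $X$ has $d(\mathfrak s)=0$. If there is one, then $\phi_W(\mathfrak r)=\pm\Phi_{X,\mathfrak s}$. Otherwise $\phi_W(\mathfrak r)=0$.*

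*Proof.* Any two extensions differ by a multiple of $[\Sigma]$, and
$$d(\mathfrak s+j[\Sigma])=d(\mathfrak s)+j(2-2g).$$
This proves the first assertion. Since $\Phi_{X,\mathfrak s}(1)=0$ unless $d(\mathfrak s)=0$, it remains to prove
$$\phi_W(\mathfrak r)=\sum_{\mathfrak s|W=\mathfrak r}\pm\,\Phi_{X,\mathfrak s}(1). \tag{4}$$
Orient $Y$ as $\partial D=-\partial W$. Let $\mathfrak u$ be the extremal structure on $D$, and put $\ell=\mathfrak u|Y$ and $e=F^-_{D,\mathfrak u}(\Theta^-)$.

*Step 1. For every $n\ge1$ we can write*
$$e=\delta x+U^ne', \tag{5}$$
*where $x\in HF^+(Y,\ell)$ generates $HF^+(Y|\Sigma)\cong\mathbb Z$.*

By Proposition 3 for $W$, the variable $U$ kills $HF^+(Y,\ell)$. It is invertible on $HF^\infty(Y,\ell)$, so $\rho=0$ and $\iota$ is onto. Choose $e'$ with $\iota e'=U^{-n}\iota e$. Then $e-U^ne'=\delta x$ for some $x\in HF^+(Y,\ell)$.

By Proposition 3 for $D$, there is $y\in HF^+(-Y,\ell)$ with $Uy=0$ and $F^+_{D,\mathfrak u}(y)=\Theta^+$. Duality gives
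$$\pm1=\langle y,e\rangle=\langle y,\delta x\rangle.$$
So $x$ is a generator.

In particular, if $\mathfrak r|Y\ne\ell$, then $\phi_W(\mathfrak r)=0$. In that case $\mathfrak r$ has no extension to $X$, so (4) holds. Assume from now on that $\mathfrak r|Y=\ell$.

*Step 2. An admissible cut.* Since $b^+(X)>1$, some integral class of positive square is orthogonal to $[\Sigma]$. Represent it by a connected embedded surface. After tubing away cancelling intersections with $\Sigma$, we may assume that the surface lies in the interior of $W$. Let $B$ be its tubular neighbourhood, and write
$$W=C\cup_NB,\qquad X_1=D\cup_YC.$$
The circle bundle $N$ has nonzero Euler number, so $H^1(B)\to H^1(N)$ is onto. Hence Spin$^c$ structures glue uniquely across $N$, both in $X$ and in $W$. Also $b^+(B)=1$ and $b^+(X_1)=b^+(X)-1>0$. Thus $X=X_1\cup_NB$ is admissible.

By unique gluing, the extensions of $\mathfrak r$ to $X$ correspond bijectively to the structures on $X_1$ that restrict to $\mathfrak u$ on $D$ and to $\mathfrak r$ on $C$.

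*Step 3. Proof of (4).* Let $R=\operatorname{im}\delta\subset HF^-(N,\mathfrak r|N)$. By (H1) we may choose $n\geq1$ with $U^nR=0$. Then
$$R\cap U^nHF^-(N,\mathfrak r|N)=0,$$
because $U^n\xi\in R$ implies $\xi\in R$.

Apply $F^-_{C,\mathfrak r}$ to (5). By (H2),
$$\sum_{\mathfrak s|W=\mathfrak r}\pm F^-_{X_1,\mathfrak s}(\Theta^-)\equiv\delta F^+_{C,\mathfrak r}(x)\pmod{U^n}.$$
Every term lies in $R$; on the left this is because $b^+(X_1)>0$. So the sum has finitely many nonzero terms, and the congruence is an equality.

Lift through $\delta$, apply $F^+_{B,\mathfrak r}$, and take the coefficient of $\Theta^+$. By (H4), the left side gives $\sum\pm\Phi_{X,\mathfrak s}(1)$. The right side gives $\pm\phi_W(\mathfrak r)$, since $F^+_{B,\mathfrak r}F^+_{C,\mathfrak r}=\pm F^+_{W,\mathfrak r}$ by unique gluing. ∎

## 5. Basic structures in real cohomology

**Lemma 5.** *Let $(X,\omega)$ be closed and symplectic with $b^+(X)>1$, and let $k+a$ be basic. Then $a\cdot[\omega]\ge0$, with equality only if $a$ is torsion.*

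*Proof.* Fix $J$ tamed by $\omega$. The classes of closed forms taming $J$ form an open cone $\mathcal C\subset H^2(X;\mathbb R)$. All these forms are symplectic, with canonical structure $k$.

Take a rational class in $\mathcal C$. By (S1), a large multiple of it is represented by a connected symplectic surface $S$. The adjunction formula gives $2g(S)-2=S^2+K\cdot S$, which is positive when the multiple is large. By (H5) and (1),
$$(K-2a)\cdot S+S^2\le S^2+K\cdot S,$$
so $a\cdot S\ge0$.

By continuity, pairing with $a$ is nonnegative on all of $\mathcal C$. A linear functional that is nonnegative on an open set is either identically zero or strictly positive on that set. ∎

**Lemma 6.** *Let $X\to S^2$ be a relatively minimal Lefschetz fibration with $b^+(X)>1$. If $k+a$ is basic and extremal, then $a$ is torsion.*

*Proof.* Extremality means $a\cdot\Sigma=0$. Let $C_0=\Sigma$, and let $C_1,\dots,C_q$ be the components of the reducible fibres. For $i\ge1$ we have $C_i^2=-1$, and $g(C_i)\ge1$ by relative minimality. The adjunction formula gives $K\cdot C_i>0$ for every $i\ge0$.

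Suppose $\eta\in H^2(X;\mathbb R)$ is nonnegative on all the $C_i$, and let $\varepsilon>0$. By (S2), the class $[\Sigma]+t(\eta+\varepsilon K)$ contains a symplectic form with canonical structure $k$ for small $t>0$. Lemma 5 gives $a\cdot(\eta+\varepsilon K)\ge0$. Letting $\varepsilon\to0$ gives $a\cdot\eta\ge0$. By Farkas' lemma,
$$a=\sum_i m_iC_i\quad\text{in }H^2(X;\mathbb R),\qquad m_i\ge0.$$

The span of the $C_i$ is generated by $\Sigma$ and one component of each reducible fibre. These generators are mutually orthogonal and have square $0$ or $-1$. Thus $a^2\le0$, and (1) gives
$$0\le d(k+a)=a^2-K\cdot a\le-\sum_i m_i\,K\cdot C_i.$$
Hence every $m_i$ is zero. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

Since $\langle c_1(k),\Sigma\rangle=2-2g\ne0$, the fibre is nonzero in real homology, and the inequality follows from (H5). Write $X=D\cup W$ as in Proposition 4.

**Claim.** *If $\phi_W(\mathfrak r)\ne0$, then $\mathfrak r=k|W$.*

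The Dehn twists about the chain $c_1,\dots,c_{2g}$ satisfy $(t_{c_1}\cdots t_{c_{2g}})^{4g+2}=1$ on $\Sigma$, by the chain relation [FM, Proposition 4.12]. This word defines a relatively minimal fibration over $S^2$. Let $Z$ be its fibre sum with $X$, so that $W\subset Z$. The $c_i$ generate $H_1(\Sigma;\mathbb Z)$. Therefore $H_1(Z;\mathbb Z)=0$, and $H^2(Z;\mathbb Z)$ is torsion-free.

We have $b^+(Z)>1$. Indeed, by Step 2 of Proposition 4, $W$ contains a surface of positive square disjoint from a fibre. Its orthogonal complement in $H_2(Z;\mathbb R)$ contains the nonzero class $[\Sigma]$ of square zero, so that complement is not negative definite.

Let $V\supset W$ be the complement in $Z$ of a neighbourhood of a regular fibre outside $W$. If $\phi_W(\mathfrak r)\ne0$, then by (3), $\mathfrak r$ extends to some $\mathfrak v$ with $\phi_V(\mathfrak v)\ne0$. By Proposition 4, $\mathfrak v$ extends to a basic extremal structure on $Z$. By Lemma 6 and the absence of torsion, this is the canonical structure of $Z$. Its restriction to $W$ is $k|W$, which proves the claim.

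By the claim, (2) reduces to $\phi_W(k|W)=\pm1$. Since $d(k)=0$, Proposition 4 gives $\Phi_{X,k}=\pm1$.

Now let $\mathfrak s$ be basic and extremal. By Lemma 6 and (1), $d(\mathfrak s)=0$. Proposition 4 gives $\phi_W(\mathfrak s|W)\ne0$, so $\mathfrak s|W=k|W$ by the claim. Only one extension of $k|W$ has $d=0$, so $\mathfrak s=k$. ∎

### Proof of Theorem A

Lemma 5 gives the inequality, and shows that equality forces $\mathfrak s-k$ to be torsion. It remains to prove
$$\Phi_{X,k}=\pm1,\qquad\Phi_{X,k+a}=0\ \text{ for every nonzero torsion class }a. \tag{$*$}$$
Blowing up changes neither $b^+$ nor the torsion in $H^2$. So by (H4), statement $(*)$ is unaffected by a blow-up or blow-down, provided the two distinguished structures agree off the exceptional sphere $E$ and $c_1$ takes the value $1$ on $E$.

Perturb and rescale $\omega$ so that its class is integral; this does not change $k$. By (S1), choose a pencil of degree large enough that its fibres have genus at least two. Blowing up the base points gives a Lefschetz fibration $\pi:\widehat X\to S^2$ with canonical structure $\widehat k$.

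Off the base points and critical points, $\ker d\pi$ is a symplectic plane field on $X$. It is therefore a field of complex lines for some $\omega$-compatible almost complex structure there. Hence $\widehat k$ agrees with $k$ off the exceptional spheres. Each exceptional sphere $E$ is a section of square $-1$, so $\langle c_1(\widehat k),E\rangle=2+E^2=1$. It thus suffices to prove $(*)$ for $(\widehat X,\widehat k)$.

If a vanishing cycle bounds a disc, its singular fibre contains a sphere $E$ of square $-1$. Blowing down $E$ gives a Lefschetz fibration of the same genus with one fewer critical point. The two fibrations agree off $E$, so their canonical structures do too, and again $\langle c_1(\widehat k),E\rangle=2+E^2=1$.

After finitely many such blow-downs the fibration is relatively minimal. For it, every structure differing from the canonical one by a torsion class is extremal, so $(*)$ follows from Theorem B. ∎
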